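# Localized Gluing of Maximal and Constant Mean Curvature Vacuum Data Using a Trace-Free Right Inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized gluing for the Einstein vacuum constraints can be carried out at fixed constant mean curvature, in every dimension $n\ge3$. Fixing the mean curvature leaves only trace-free corrections of the second fundamental form. Since the conformal Killing operator is $\mathbb C$-elliptic, the linearized constraints still have a support-preserving right inverse, but $n+1$ new obstructions appear at Euclidean space. We cancel them by the quadratic effect of high-frequency waves. As a result, two maximal ends can be joined maximally whenever the outer energy-momentum minus the inner one is future timelike. This gives the Corvino–Schoen density theorem within the maximal class, without parity conditions. We also obtain a maximal Carlotto–Schoen theorem without loss of decay, and localized connected sums with constant mean curvature.

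## 1. Introduction

In this paper, we construct solutions of the vacuum constraint equations on a manifold $M$ of dimension $n\ge3$. The unknowns are a smooth Riemannian metric $g$ and a smooth symmetric tensor $k$, which describe a spacelike slice of a vacuum spacetime. With a cosmological constant $\Lambda$, they satisfy
$$
R_g-|k|_g^2+(\operatorname{tr}_gk)^2=2\Lambda,\qquad \operatorname{div}_gk-d\operatorname{tr}_gk=0. \tag{1.1}
$$
The data have *constant mean curvature* (CMC) if $\operatorname{tr}_gk=\tau$ is constant. We call them *maximal* if $\tau=0$, and then we always take $\Lambda=0$. Writing $k=\sigma+\frac\tau ng$ and $\gamma:=2\Lambda-\frac{n-1}n\tau^2$, the CMC constraints become
$$
R_g-|\sigma|_g^2=\gamma,\qquad \operatorname{div}_g\sigma=0,\qquad \operatorname{tr}_g\sigma=0. \tag{1.2}
$$

An *end of order* $q>0$ is a solution of (1.1) with $\Lambda=0$ on $\{|x|>R_0\}\subset\mathbb R^n$ such that
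$$
|\partial^\beta(g-\delta)|+|x|\,|\partial^\beta k|\le C_\beta|x|^{-q-|\beta|}\quad\text{for all }\beta. \tag{1.3}
$$
If $q>\frac{n-2}2$, its energy $E$ and momentum $P$ are defined, with $c_n:=2(n-1)|S^{n-1}|$, by
$$
c_nE=\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\nu_i,\qquad
c_nP_i=2\lim_{r\to\infty}\int_{|x|=r}\big(k_{ij}-(\operatorname{tr}_gk)g_{ij}\big)\nu_j .
$$
A *localized gluing* of two solutions is a solution that agrees exactly with the first on one side of a transition region and with the second on the other side. We ask for such gluings within the system (1.2).

### 1.1. Earlier work, context, and our results

There are two established ways to glue initial data. The conformal method preserves the CMC condition [16], but it solves a determined elliptic system and changes the data everywhere. Localized gluing exploits that (1.1) is underdetermined. It was introduced by Corvino [8] for $k=0$. It yields data that are exactly Kerr near infinity [6, 9], data that are trivial outside a cone [3], and connected sums that are unchanged away from the neck [7, 14]. The optimal decay in cones was obtained in [1, 18, 20]. Czimek and Rodnianski [12] found that nonlinear effects can overcome the linear obstructions to gluing. Mao, Oh, and Tao [19] then reached, for $n=3$, the condition that the difference of the energy-momenta be future timelike.

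These localized constructions vary all components of $k$, so they do not preserve the CMC condition, except in the pure-trace case $\sigma=0$. The condition matters because it decouples the conformal equations and is a common gauge for the evolution, as in [5].

The closest results that keep track of the trace are the following. Delay [13] glued transverse-traceless tensors on a fixed metric. Czimek [11] extended small maximal data from a three-dimensional ball, without prescribing the exterior. Isett, Mao, Oh, and Tao [17] developed a general theory of linear solution operators with prescribed support, which covers the trace-free divergence and the linearized constraints in CMC gauge. To our knowledge, two nonlinear questions have remained open: *Can general maximal data be made exactly Kerr near infinity, or trivial outside a cone, while staying maximal? Can a connected sum of general CMC data be both localized and CMC?*

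We give affirmative answers for all $n\ge3$.

1. Two maximal ends with $E_2-E_1>|P_2-P_1|$ can be glued maximally across every sufficiently large annulus (Theorem 4.4). Maximal data that are exactly Schwarzschild or Kerr near infinity are dense among those with $E>|P|$ (Corollary 4.5).
2. Maximal data can be localized in a cone, with no loss of decay up to and including the rate $q=n-2$ (Theorem 4.7).
3. On any background, CMC gluing is possible unless the cokernel of the linearization contains an everywhere causal element (Theorem 4.8). This gives localized CMC connected sums (Corollary 4.9).

Several of our ideas come from the works above. Bogovskiĭ-type operators were used for gluing in [19, 20], and Lemma 3.4 below is a linear statement of the kind treated in [17]; we include a short proof. Changing charges through quadratic terms goes back to [12, 15, 19], and the effective stress of a high-frequency wave to [4]. Moving errors outward along a cone is in the spirit of [1]. Our contribution is the nonlinear theory at fixed mean curvature. In particular, we show that the additional obstructions do not alter the energy-momentum condition.

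### 1.2. The connection to transverse-traceless tensors

The new difficulty is already visible in the linear theory at Euclidean space. Let $\kappa$ be a symmetric, divergence-free tensor on an annulus. Its flux $\int_{|x|=r}\kappa(Y,\nu)$ is independent of $r$ for every Killing field $Y$. These fluxes are the linear and angular momenta.

If $\kappa$ is also trace-free, the flux is conserved for every *conformal* Killing field. The dilation and the $n$ special conformal fields thus give $n+1$ further charges. For example, $\kappa=\mathrm D^2|x|^{2-n}$ is trace-free and divergence-free, and both of its momenta vanish. However,
$$
\int_{|x|=r}\kappa(x,\nu)=(n-1)(n-2)|S^{n-1}|\ne0 .
$$
This tensor can therefore be glued to zero among divergence-free tensors, but not among those that are also trace-free. For $n=3$, there are fourteen linear obstructions in place of the usual ten.

### 1.3. Further notation

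We write $\operatorname{stf}$ for the symmetric trace-free part of a $2$-tensor. Throughout, $\Omega$ is a relatively compact open subset of $M$ with Lipschitz boundary. For an integer $s\ge0$, a pair $z=(h,\kappa)$ of symmetric tensors, and a pair $f$ consisting of a function and a $1$-form, we set
$$
\|z\|_s:=\|h\|_{H^{s+2}(\Omega)}+\|\kappa\|_{H^{s+1}(\Omega)},\qquad \|f\|_s:=\|f\|_{H^s(\Omega)} .
$$
The spaces $\mathcal X^s$ and $\mathcal Y^s$ consist of those $z$ and $f$, respectively, that have this regularity on $M$ and are supported in $\overline\Omega$. The component $\kappa$ is always trace-free for the background metric. Fields in $C_c^\infty(\Omega)$ are dense in both spaces, and $\mathcal X^\infty,\mathcal Y^\infty$ denote the intersections over all $s$.

## 2. A trace-free formulation of the constraints

Fix a solution $(\bar g,\bar\sigma)$ of (1.2) near $\overline\Omega$. Unlabeled traces, derivatives, and the $L^2$-pairing $\langle\cdot,\cdot\rangle$ refer to $\bar g$. To $z=(h,\kappa)$ with $\operatorname{tr}\kappa=0$, we assign
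$$
g:=\bar g+h,\qquad \sigma:=\bar\sigma+\kappa-\tfrac1n\operatorname{tr}_g(\bar\sigma+\kappa)\,g .
$$
Every pair $(g,\sigma)$ with $\operatorname{tr}_g\sigma=0$ arises from exactly one $z$, since $\bar\sigma+\kappa=\sigma-\frac{\operatorname{tr}\sigma}{\operatorname{tr}g}g$. The mean curvature is now built into the unknown, and (1.2) reads
$$
\Phi(z):=\big(R_g-|\sigma|_g^2-\gamma,\ 2\operatorname{div}_g\sigma\big)=0 .
$$

We split $\Phi(z)=Lz+\mathcal N(z)$ into its linear and nonlinear parts. The leading part of $L$ and its formal adjoint are
$$
L_0z=(\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h,\ 2\operatorname{div}\kappa),\qquad
L_0^*(N,Y)=(\nabla^2N-(\Delta N)\bar g,\ -2\operatorname{stf}\nabla Y).
$$
The first component of $L-L_0$ has order zero. The second involves only $h$ and has order at most one.

Let $\mathcal N_2$ be the quadratic Taylor term of $\Phi$. Up to terms of the types $h*h$, $h*\nabla h$, and $h*\kappa$ with smooth coefficients, its two components are
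$$
\begin{aligned}
&h^{ij}\big(\Delta h_{ij}+\nabla_i\nabla_j\operatorname{tr}h-2\nabla_i(\operatorname{div}h)_j\big)+\tfrac34|\nabla h|^2-\tfrac12\nabla^lh^{ij}\nabla_jh_{il}-\big|\operatorname{div}h-\tfrac12d\operatorname{tr}h\big|^2-|\kappa|^2,\\
&-2\nabla^j(\kappa_{il}h^l{}_j)+\tfrac2n\nabla_i(h^{jl}\kappa_{jl})+\kappa_i{}^j\nabla_j\operatorname{tr}h-\kappa^{jl}\nabla_ih_{jl}.
\end{aligned}\tag{2.1}
$$
For $s>n/2$, the space $H^s(\Omega)$ is an algebra. Hence, for small $z$ and $z'$,
$$
\|\mathcal N(z)-\mathcal N(z')\|_s\le C(\|z\|_s+\|z'\|_s)\|z-z'\|_s,\qquad \|\mathcal N(z)-\mathcal N_2(z)\|_s\le C\|z\|_s^3. \tag{2.2}
$$

The linear obstructions form the space
$$
\mathcal K=\mathcal K(\Omega):=\{\xi=(N,Y)\in C^\infty(\overline\Omega):L^*\xi=0\}.
$$
It is the CMC counterpart of the space of Killing initial data. We call $\xi\in\mathcal K$ *causal* if $N\ge|Y|$ everywhere in $\Omega$.

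**Example 2.1.** For the Euclidean background $(\delta,0)$, we have $L=L_0$. On a connected set, the classical description of conformal Killing fields for $n\ge3$ shows that $\mathcal K$ consists of the pairs
$$
N\text{ affine},\qquad Y=b+Ax+cx+2(d\cdot x)x-|x|^2d, \tag{2.3}
$$
with $b,d\in\mathbb R^n$, $c\in\mathbb R$, and $A$ skew-symmetric. With the rescalings
$$
z^r(x):=(h(rx),r\kappa(rx)),\qquad f^r(x):=r^2f(rx),
$$
we have $\Phi(z^r)=\Phi(z)^r$, and likewise for $L$ and $\mathcal N$.

To solve $\Phi=0$ by corrections supported in $\overline\Omega$, we need two tools:

1. a right inverse of $L$ modulo $\mathcal K$ (Section 3);
2. solutions of $Lw=0$ whose quadratic terms produce prescribed functionals on $\mathcal K$ (Section 4.1).

## 3. Ellipticity and right inverses with prescribed support

We begin with the known result for the scalar divergence.

**Lemma 3.1 (Bogovskiĭ operator, see [10]).** *Let $D\subset\mathbb R^n$ be bounded and star-shaped with respect to a ball. Let $\theta$ be smooth, compactly supported in that ball, and of integral one. There are pseudodifferential operators $B_1,\dots,B_n$ of order $-1$ such that, whenever $\operatorname{supp}f\subset\overline D$,*
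$$
\sum_i\partial_iB_if=f-\theta\int f,\qquad \operatorname{supp}B_if\subset\overline D .
$$

### 3.1. The adjoint operator is of finite type

Suppose that $\operatorname{stf}(Y\otimes\zeta)=0$ for complex vectors $Y$ and $\zeta\ne0$. Then the symmetric part of $Y\otimes\zeta$ is a multiple of the identity and has rank at most $2<n$. It must vanish, so $Y=0$. This is the $\mathbb C$-ellipticity of the conformal Killing operator. As in Smith [21], such a property allows high derivatives to be recovered from the operator. We use it in the following explicit form.

**Lemma 3.2.** *In a coordinate chart and for $|\beta|=3$,*
$$
\partial^\beta\xi=R_\beta L_0^*\xi+P_\beta\xi . \tag{3.1}
$$
*Here, $R_\beta$ is a block-diagonal differential operator with blocks of orders $1$ and $2$, and $P_\beta$ has order at most $2$. All coefficients are smooth.*

*Proof.* Differentiate the first component of $L_0^*\xi$ once and the second twice. At each point, the top-order terms are obtained from the third derivatives of $\xi$ by a block-diagonal linear map. Its kernel consists of the homogeneous cubic solutions of the frozen-coefficient system, so it is trivial by (2.3). An injective linear map depending smoothly on the point has a smooth left inverse. ∎

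**Remark 3.3.** If $L^*\xi=0$, then $L_0^*\xi=-(L-L_0)^*\xi$. The two components on the right have orders at most $1$ and $0$. Thus (3.1) expresses the third derivatives of $\xi$ linearly through its $2$-jet, which therefore solves a linear ordinary differential equation along every curve.

We draw two consequences. On a connected set, $\xi$ vanishes identically if it vanishes on a nonempty open subset. Moreover, a solution on a punctured ball has a Lipschitz $2$-jet near the puncture, and so extends smoothly across it.

### 3.2. Right inverse of the linearized constraints

**Lemma 3.4.** *The space $\mathcal K$ is finite-dimensional. Let $(\xi_a)$ be a basis, choose $\theta_a\in C_c^\infty(\Omega)$ with $\langle\theta_a,\xi_b\rangle=\delta_{ab}$, and put $\Pi f:=\sum_a\langle f,\xi_a\rangle\theta_a$. There is a linear operator $S$, bounded from $\mathcal Y^s$ to $\mathcal X^s$ for every $s\ge0$, such that*
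$$
LS=I-\Pi .
$$
*Moreover, $S=S'+S''$, where $S'$ is a block-diagonal pseudodifferential operator of orders $(-2,-1)$ and $S'':\mathcal Y^s\to\mathcal X^{s+1}$ is bounded for every $s\ge0$.*

*Proof.* **A parametrix.** Cover $\overline\Omega$ by finitely many coordinate neighborhoods whose intersections with $\Omega$ are star-shaped with respect to balls, and take a subordinate partition of unity. In each chart, three applications of Lemma 3.1 give
$$
f=\sum_{|\beta|=3}\partial^\beta T_\beta f+(\text{smoothing operator})f,
$$
with $T_\beta$ of order $-3$. All these operators preserve support in $\overline\Omega$. Transposing (3.1) gives $\partial^\beta=L_0R_\beta'+P_\beta'$, with the same orders as before.

Let $S'$ be the sum over the charts of $\sum_\beta R'_\beta T_\beta$, applied to the localized pieces of $f$. Since $P'_\beta T_\beta$ and $(L-L_0)S'$ have order $-1$, we obtain
$$
LS'=I+K,
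$$
where $K$ has order $-1$ and preserves support in $\overline\Omega$.

**The range of $L$.** The operator $K$ is compact on $\mathcal Y^0$. We can therefore choose a bounded finite-rank operator $F$ with values in $C_c^\infty(\Omega)$ such that $T:=(I+K+F)^{-1}$ exists on $\mathcal Y^0$. The identity $T=I-(K+F)T$ shows inductively that $T$ is bounded on every $\mathcal Y^s$ and that $T-I$ gains one derivative. We have
$$
LS'T=I-FT. \tag{3.2}
$$
Thus $L\mathcal X^\infty$ contains the closed subspace $\mathcal Y^\infty\cap\ker FT$ of finite codimension. It is therefore itself closed and of finite codimension in $\mathcal Y^\infty$.

Let $\xi$ be a continuous functional on $\mathcal Y^\infty$ that annihilates $L\mathcal X^\infty$. Then $\xi(f)=(-1)^m\xi(K^mf)$ for all $m$. Hence $|\xi(f)|\le C_r\|f\|_{H^{-r}}$ for all $r$, and $\xi$ is represented by a field that is smooth on $\overline\Omega$. This field lies in $\mathcal K$. Conversely, $\mathcal K$ annihilates $L\mathcal X^0$ by density. It follows that $\dim\mathcal K<\infty$ and
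$$
L\mathcal X^\infty=\{f\in\mathcal Y^\infty:f\perp\mathcal K\}.
$$

**The inverse.** By (3.2), the range of $FT(I-\Pi)$ is a finite-dimensional subspace of $\mathcal Y^\infty$ orthogonal to $\mathcal K$. On it, choose a linear right inverse $G$ of $L$ with values in $\mathcal X^\infty$. Then $S:=(S'T+GFT)(I-\Pi)$ has all the stated properties. ∎

If $\Omega$ is connected, Remark 3.3 allows us to place the supports of the $\theta_a$ in any nonempty open subset.

## 4. Existence of localized gluings with fixed mean curvature

From now on, $s>n/2$ is a fixed integer, which may be chosen as large as we wish.

### 4.1. The charges of a wave

For $w\in C_c^\infty(\Omega)$ with $Lw=0$, we define $\mathcal Q(w)\in\mathcal K^*$ by $\mathcal Q(w)(\xi):=-\langle\mathcal N_2(w),\xi\rangle$.

**Lemma 4.1.** *Let $x_0\in\Omega$, and let $\omega$ be a unit vector at $x_0$. There are smooth solutions of $Lw=0$, supported arbitrarily close to $x_0$, for which $\mathcal Q(w)$ is arbitrarily close to the functional*
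$$
(N,Y)\mapsto N(x_0)+Y(x_0)\cdot\omega .
$$

*Proof.* On a small ball $B$ around $x_0$, choose a signed distance function $\varphi$ with $\nabla\varphi(x_0)=\omega$. Since $n\ge3$, there is a smooth symmetric tensor $e$ on $B$ with
$$
\operatorname{tr}e=0,\qquad e(\nabla\varphi,\cdot)=0,\qquad |e|=1.
$$
For $a\in C_c^\infty(B)$ with $\int a^2=4$, set
$$
w_\lambda^0=(h,\kappa):=\big(\lambda^{-1}a\,e\cos\lambda\varphi,\ -\tfrac12a\,e\sin\lambda\varphi\big).
$$
The terms of order $\lambda$ in $Lw^0_\lambda$ vanish by the choice of $e$. The remaining terms are bounded and oscillatory, so $Lw^0_\lambda\rightharpoonup0$ in $L^2$.

Let $S_B$ be the operator of Lemma 3.4 on $B$. Since $Lw_\lambda^0\perp\mathcal K(B)$, the smooth field $w_\lambda:=w^0_\lambda-S_BLw^0_\lambda$ solves $Lw_\lambda=0$. It is supported in $\overline B$. The correction tends to zero weakly in $H^2\times H^1$, and hence strongly in $H^1\times L^2$.

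After one integration by parts, (2.1) shows that $w\mapsto\langle\mathcal N_2(w),\xi\rangle$ is a bounded quadratic form in the $H^1\times L^2$ norm. As $w_\lambda^0$ is bounded in this norm, we may compute the limit using $w^0_\lambda$. The only terms that contribute are
$$
h^{ij}\Delta h_{ij}+\tfrac34|\nabla h|^2-|\kappa|^2=a^2\big(-\cos^2\lambda\varphi+\tfrac12\sin^2\lambda\varphi\big)+O(\lambda^{-1})
$$
and
$$
-\kappa^{jl}\nabla_ih_{jl}=-\tfrac12a^2\sin^2(\lambda\varphi)\,\nabla_i\varphi+O(\lambda^{-1}).
$$
Therefore $\mathcal Q(w_\lambda)(N,Y)\to\frac14\int a^2(N+Y\cdot\nabla\varphi)$. Choosing first $B$ small and then $\lambda$ large proves the claim. ∎

### 4.2. Solvability of the nonlinear problem

**Proposition 4.2.** *Let $0<\varepsilon_j\to0$. Let $z_j$ be smooth near $\overline\Omega$, with $\Phi(z_j)=0$ outside $\Omega$. Assume that*
$$
\|z_j\|_s=o(\sqrt{\varepsilon_j}),\qquad \varepsilon_j^{-1}\langle\Phi(z_j),\cdot\rangle\to\ell\quad\text{in }\mathcal K^*,
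$$
*and that $\ell(\xi)>0$ for every nonzero causal $\xi\in\mathcal K$. Then, for large $j$, there is $u_j\in\mathcal X^\infty$ with $\Phi(z_j+u_j)=0$ and $\|u_j\|_s=O(\sqrt{\varepsilon_j})$.*

*Proof.* **Choice of the waves.** A unit vector $\xi\in\mathcal K$ with $\ell(\xi)\le0$ is not causal, so $N(x)+Y(x)\cdot\omega<0$ for some pair $(x,\omega)$. By compactness, finitely many pairs suffice for all such $\xi$, and we may perturb their base points to be distinct.

Lemma 4.1 now gives solutions $w_1,\dots,w_m$ of $Lw=0$ with disjoint supports such that
$$
\xi\ne0\ \text{ and }\ \mathcal Q(w_i)(\xi)\ge0\text{ for all }i\quad\Longrightarrow\quad\ell(\xi)>0 .
$$
By separation, $\ell$ lies in the interior of the convex cone generated by the $\mathcal Q(w_i)$. These functionals thus span $\mathcal K^*$, and $\ell$ is a combination of them with strictly positive coefficients. Consequently, on a small closed ball $\mathcal B\subset\mathcal K^*$ around zero, there are positive affine functions $t_i$ with
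$$
\sum_it_i(y)\mathcal Q(w_i)=\ell+y .
$$
If $\mathcal K=\{0\}$, no waves are needed.

**Solution modulo $\mathcal K$.** We drop the index $j$. For $y\in\mathcal B$ and $v\in\mathcal X^s$, put
$$
W:=\sum_i\sqrt{\varepsilon t_i(y)}\,w_i,\qquad f(v):=\Phi(z)+\mathcal N(z+W+v)-\mathcal N(z).
$$
Then $f(v)\in\mathcal Y^s$ and $\Phi(z+W+v)=Lv+f(v)$. On the ball $\|v\|_s\le\sqrt\varepsilon$, (2.2) gives $\|f(v)\|_s=o(\sqrt\varepsilon)$, and the Lipschitz constant of $f$ is $O(\sqrt\varepsilon)$.

Hence $v\mapsto-Sf(v)$ is a contraction of this ball. Its fixed point depends continuously on $y$ and satisfies, uniformly in $y$,
$$
\|v\|_s=o(\sqrt\varepsilon),\qquad\Phi(z+W+v)=\Pi f(v).
$$

**Removal of the obstruction.** Both $z$ and $v$ are $o(\sqrt\varepsilon)$, so (2.2) yields $f(v)=\Phi(z)+\mathcal N_2(W)+o(\varepsilon)$. Since the waves have disjoint supports,
$$
\varepsilon^{-1}\langle f(v),\cdot\rangle=\ell-\sum_it_i(y)\mathcal Q(w_i)+o(1)=-y+o(1)
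$$
uniformly on $\mathcal B$. By Brouwer's theorem, the left-hand side vanishes for some $y$. For this $y$, we have $\Pi f(v)=0$, and $u:=W+v$ solves the problem. It is smooth by Appendix A. ∎

### 4.3. Gluing of two maximal ends

We now use the Euclidean background and $\Omega=\{1<|x|<2\}$. Let $\eta$ be smooth, equal to $0$ near $\{|x|\le1\}$ and to $1$ near $\{|x|\ge2\}$. The next lemma shows that only the energy and momentum survive to leading order under rescaling.

**Lemma 4.3.** *Let $z$ describe a maximal end of order $q$, where $\frac{n-2}2<q<\frac{n-1}2$. For $\xi=(N,Y)\in\mathcal K$ and $R\to\infty$,*
$$
\langle[L,\eta]z^R,\xi\rangle=c_nR^{2-n}\big(E\,N(0)+P\cdot Y(0)\big)+O(R^{-2q}).
$$
*The error is uniform over ends with the same $R_0$ and the same constants in (1.3).*

*Proof.* By (2.3), we may assume that $\xi$ is homogeneous of degree $m\in\{0,1,2\}$. With $\eta_R:=\eta(\cdot/R)$, the left-hand side equals $R^{2-n-m}Q_R$, where $Q_R:=\langle[L,\eta_R]z,\xi\rangle$. The constraints give $Lz=-\mathcal N(z)=O(|x|^{-2q-2})$.

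For $m=0$, the divergence theorem and $k-\kappa=O(|x|^{-2q-1})$ yield
$$
Q_R=c_n(EN+P\cdot Y)-\langle\eta_RLz,\xi\rangle .
$$
The last term is $O(R^{n-2-2q})$.

For $m\ge1$, fix $R_1>R_0$. Since $(\eta_R-\eta_{R_1})z$ has compact support and $L^*\xi=0$,
$$
Q_R=Q_{R_1}+\langle(\eta_{R_1}-\eta_R)Lz,\xi\rangle=O(R^{n-2+m-2q}),
$$
where we used $n-2+m-2q>0$. ∎

**Theorem 4.4 (Maximal gluing of ends).** *Let $(g_1,k_1)$ and $(g_2,k_2)$ be maximal ends of order $q>\frac{n-2}2$ with*
$$
E_2-E_1>|P_2-P_1|. \tag{4.1}
$$
*For every sufficiently large $R$, there are smooth maximal vacuum data equal to $(g_1,k_1)$ for $|x|\le R$ and to $(g_2,k_2)$ for $|x|\ge2R$.*

*Proof.* Decreasing $q$, we may assume $q<\frac{n-1}2$. Put $\varepsilon:=R^{2-n}$ and $z:=(1-\eta)z_1^R+\eta z_2^R$. Then $\|z\|_s=O(R^{-q})=o(\sqrt\varepsilon)$, and $\Phi(z)$ vanishes outside $\Omega$. In $\Omega$, we have
$$
\Phi(z)=[L,\eta](z_2^R-z_1^R)+O(R^{-2q}).
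$$
By Lemma 4.3, $\varepsilon^{-1}\langle\Phi(z),\cdot\rangle$ converges to
$$
\ell(N,Y)=c_n\big((E_2-E_1)N(0)+(P_2-P_1)\cdot Y(0)\big).
$$

It remains to check that $\ell$ is positive on each nonzero causal pair (2.3). Fix $\rho\in(1,2)$ and average the inequality $N\ge|Y|$ over two points $\pm x$ with $|x|=\rho$. This gives
$$
N(0)\ge\big|b+2(d\cdot x)x-\rho^2d\big| .
$$
Taking $x$ parallel and then orthogonal to $d$, we obtain $N(0)\ge|b\pm\rho^2d|$. Hence $N(0)\ge|b|=|Y(0)|$.

If $N(0)=0$, then $N$ is linear and nonnegative on $\Omega$. This forces $N=0$ and then $Y=0$. Thus $N(0)>0$, and (4.1) gives $\ell(N,Y)>0$.

Proposition 4.2 now applies along every sequence $R\to\infty$. Scaling back completes the proof. ∎

**Corollary 4.5 (Maximal Corvino–Schoen theorem).** *Let $(g,k)$ be maximal vacuum data with an end of order $q>\frac{n-2}2$.*

1. *For every $m>E+|P|$, the data can be changed arbitrarily far out in that end, remaining maximal and vacuum, so that near infinity they equal the time-symmetric Schwarzschild slice of mass $m$. For $n=3$, one may instead prescribe the Boyer–Lindquist slice of any Kerr metric of mass $m$.*
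2. *Suppose that $E>|P|$ and $\frac{n-2}2<p<\min\{q,\frac{n-1}2\}$, and fix $l\in\mathbb N$. Then $(g,k)$ is a limit of maximal vacuum data that agree with it on an exhausting family of regions and are maximal slices of Schwarzschild spacetimes near infinity. The energy-momenta converge, and the differences tend to zero in the norm*
$$
\|(g',k')\|:=\max_{|\beta|\le l}\ \sup_x\ |x|^{p+|\beta|}\big(|\partial^\beta g'|+|x|\,|\partial^\beta k'|\big).
$$
*For $n=3$, Schwarzschild may be replaced by Kerr with any fixed rotation parameter.*

*Proof.* The slices in the first statement are maximal and have energy-momentum $(m,0)$, so Theorem 4.4 applies.

For the second statement, we may assume $p<q<\frac{n-1}2$. Choose $p'\in(p,q)$ and set $\varepsilon:=R^{-2p'}$. Appendix B provides maximal Schwarzschild or Kerr ends of order $q$, with uniform constants, whose energy-momentum is $(E+\varepsilon R^{n-2},P)$.

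Repeat the proof of Theorem 4.4 with these outer ends, this $\varepsilon$, and $s>l+n/2$. The errors $O(R^{-2q})$ are still $o(\varepsilon)$, and now $\ell(N,Y)=c_nN(0)$. After rescaling, the glued data are $O(R^{-p'})$-close to Euclidean data on the annulus. Their distance from $(g,k)$ is therefore $O(R^{p-p'})$. Finally, $\varepsilon R^{n-2}\to0$. ∎

**Remark 4.6.** Condition (4.1) is the one obtained in [19] for $n=3$ without control of the mean curvature. If the inner data are Euclidean, the glued data are complete on $\mathbb R^n$, and the positive energy theorem [22] forces $E_2\ge|P_2|$. In that case, (4.1) is therefore necessary up to equality.

### 4.4. Gluing in a cone

Let $C_1,C_2\subset\mathbb R^n$ be open circular cones with a common oriented axis through the origin and half-angles $0<\theta_1<\theta_2<\pi$. We place their vertices so that $0\in C_1$ and $\overline{C_1}\subset C_2$.

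**Theorem 4.7 (Maximal Carlotto–Schoen theorem).** *Let $(g,k)$ be a maximal end of order $q\in(0,n-2]$. For every sufficiently large $R$, there is a maximal end of the same order that equals $(g,k)$ in $RC_1$ and $(\delta,0)$ outside $RC_2$. If $q>\frac{n-2}2$, its energy-momentum differs from that of $(g,k)$ by $O(R^{n-2-2q})$.*

*Proof.* **The geometry.** Choose a smooth function $\chi$ equal to $1$ near $\overline{C_1}$ and to $0$ outside $C_2$. Choose also a smooth rotationally symmetric shell $\Gamma$ between the cones that contains $\operatorname{supp}d\chi$. After a fixed dilation, we can arrange that $\chi$ and $\Gamma$ are dilation-invariant for $|x|\ge1$. Since $n\ge3$, we can also arrange that
$$
\Omega_0:=\Gamma\cap\{|x|<4\},\qquad\Omega_j:=\Gamma\cap\{2^j<|x|<2^{j+2}\}\quad(j\ge1)
$$
are connected Lipschitz domains. On each of them, $\mathcal K$ is given by (2.3). For fields of either type, define
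$$
\|v\|_{s,q}:=\sup_j\,2^{jq}\|v^{2^j}\|_s,
$$
where the $j$-th norm is taken over $2^{-j}\Omega_j$.

**A right inverse on $\Gamma$.** Let $\Psi\in C_c^\infty(\{|x|<4\})$ equal $1$ for $|x|\le3$, and put $\Psi_j:=\Psi(2^{-j}\cdot)$. Choose a projection $\Pi_0$ as in Lemma 3.4 with range in $C_c^\infty(\Omega_0\cap\Omega_1)$. It acts on all compactly supported fields, because $\mathcal K$ consists of polynomials. Let $\Pi_j$ be its rescaling to $\Omega_j\cap\Omega_{j+1}$.

For $f$ supported in $\overline\Gamma$, define
$$
F_{-1}:=0,\qquad F_j:=(I-\Pi_j)(\Psi_jf),\qquad f_j:=F_j-F_{j-1}.
$$
Each $f_j$ is supported in $\overline{\Omega_j}$ and orthogonal to $\mathcal K$, and $f=\sum_jf_j$ is a locally finite sum.

Let $S_j$ be right inverses on $\Omega_j$, chosen as rescalings of one another for $j\ge1$. Then $S_\Gamma f:=\sum_jS_jf_j$ is supported in $\overline\Gamma$ and satisfies $LS_\Gamma f=f$. By scaling and bounded overlap,
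$$
\|S_\Gamma f\|_{s,q}\le C\big(\|f\|_{s,q}+\mu(f)\big),\qquad
\mu(f):=\sup_j\,2^{jq}\big|\langle\Psi f^{2^j},\cdot\rangle\big|_{\mathcal K^*}. \tag{4.2}
$$

**Two bounds for $\mu$.** First, let $f$ vanish in $C_1$ and satisfy $|f|\le A|x|^{-2q-2}$. With $r=2^j$ and $c=\operatorname{dist}(0,\partial C_1)$, the assumption $q\le n-2$ gives
$$
|\langle\Psi f^r,\cdot\rangle|\le CAr^{2-n}\int_c^{4r}t^{n-3-2q}\,dt\le CAr^{-q}\int_c^\infty t^{-1-q}\,dt .
$$
Thus $\mu(f)\le CA$.

Second, for a smooth field $u$, we have $\langle\Psi(Lu)^r,\xi\rangle=\langle u^r,L^*(\Psi\xi)\rangle$. The field $L^*(\Psi\xi)$ is supported in $\{3\le|x|\le4\}$. Hence
$$
\mu(Lu)\le C\sup_j\,2^{jq}\sup_{3\le|x|\le4}|u^{2^j}|.
$$
This second bound prevents a logarithmic loss at $q=n-2$.

**The fixed point.** Let $z$ describe the given end rescaled by $R$, and set $u:=(\chi-1)z$. For $v$ supported in $\overline\Gamma$, put
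$$
f(v):=\Phi(\chi z+v)-Lv=Lu+\mathcal N(z+u+v)-\mathcal N(z).
$$
This field is supported in $\overline\Gamma$. For $v$ and $v'$ in a ball of radius $AR^{-q}$, with $A\ge1$ fixed, (2.2) and the two bounds above give
$$
\|S_\Gamma f(v)\|_{s,q}\le CR^{-q}+CA^2R^{-2q},\qquad
\|S_\Gamma(f(v)-f(v'))\|_{s,q}\le CAR^{-q}\|v-v'\|_{s,q}.
$$
Choose first $A$ and then $R$ large. The map $v\mapsto-S_\Gamma f(v)$ then has a fixed point, and $\Phi(\chi z+v)=0$. By Appendix A, all derivatives of $v$ have the decay required in (1.3). Scaling back gives the desired end.

Finally, let $q>\frac{n-2}2$. For constant $\xi$, the change of the corresponding flux at infinity is
$$
\langle L(u+v),\xi\rangle=-\langle\mathcal N(z+u+v)-\mathcal N(z),\xi\rangle=O(R^{-2q}).
$$
Scaling back multiplies this by $R^{n-2}$. ∎

### 4.5. Gluing on a general background

We return to an arbitrary solution $(\bar g,\bar\sigma)$ of (1.2).

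**Theorem 4.8 (Local CMC gluing).** *Assume that $\mathcal K(\Omega)$ contains no nonzero causal element. Let $z_j$ be smooth near $\overline\Omega$, with $\Phi(z_j)=0$ outside $\Omega$ and $\|z_j\|_s\to0$. For large $j$, there are $u_j\in\mathcal X^\infty$ with $\Phi(z_j+u_j)=0$ and $\|u_j\|_s\to0$.*

*Proof.* Apply Proposition 4.2 with $\varepsilon_j:=\|z_j\|_s^{1/2}+1/j$ and $\ell=0$. ∎

For connected sums, we use the conformal gluing theorem on manifolds with boundary [7, Thm. 2.1]. It starts from smooth vacuum data with $\Lambda=0$ and constant mean curvature $\tau$ on two closed balls. It produces a family of vacuum data with the same mean curvature on their connected sum at the centers. The family converges to the original data in every $C^l$, up to the boundary and away from the centers.

**Corollary 4.9 (Localized CMC connected sums).** *Let $(M,g,k)$ be vacuum data with $\Lambda=0$ and constant mean curvature $\tau$, where $M$ may be disconnected. Let $B_1,B_2$ be coordinate balls with disjoint closures such that neither $\mathcal K(B_i)$ contains a nonzero causal element. Then the manifold obtained by joining their centers with a neck carries smooth vacuum data of mean curvature $\tau$ that equal $(g,k)$ outside $B_1\cup B_2$.*

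*Proof.* Let $\Omega_r$ be $B_1\cup B_2$ with closed balls of radius $r$ around the centers removed. By Remark 3.3, $\dim\mathcal K(\Omega_r)$ cannot increase as $r\downarrow0$, so it stabilizes. For small $r$, all elements of $\mathcal K(\Omega_r)$ therefore extend to the punctured balls, and then across the centers.

If each $\Omega_r$ carried a causal element of unit norm, a subsequence would converge to a nonzero causal element on $B_1\cup B_2$. Hence some $\Omega_r$ satisfies the hypothesis of Theorem 4.8.

Near $\overline{\Omega_r}$, write the conformally glued data as $z_j\to0$. Multiply $z_j$ by a cutoff equal to one near the inner boundaries and to zero near the outer ones. Theorem 4.8 corrects the resulting error. ∎

The hypothesis on the balls can always be achieved by a small perturbation of the data on them. For ordinary Killing initial data, results of this kind are due to Beig, Chruściel, and Schoen [23].

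**Proposition 4.10.** *Every solution of (1.2) near a closed ball $\overline B$ is, for each $l$, a $C^l(\overline B)$-limit of smooth solutions with $\mathcal K(B)=\{0\}$.*

*Proof.* Take $s$ large. Let $\Omega$ be a slightly larger ball, and choose $\Pi$ with range in $C_c^\infty(\Omega\setminus\overline B)$. By Lemma 4.1, there are waves $w_i$ with disjoint supports in $B$ such that the $\mathcal Q(w_i)$ span $\mathcal K(B)^*$. Put $w:=\sum_iw_i$.

For small $t$, the equation $v=-S\mathcal N(tw+v)$ has a smooth solution with $\|v\|_s=O(t^2)$. The field $z_t:=tw+v$ satisfies $\Phi(z_t)=\Pi\mathcal N(z_t)=0$ near $\overline B$.

Suppose that $\mathrm D\Phi(z_t)^*\xi_t=0$ on $B$, with $\|\xi_t\|_{C^2}=1$, along a sequence $t\to0$. Remark 3.3, applied to the data $z_t$, bounds $\xi_t$ in $C^3$. A subsequence thus converges in $C^2$ to a nonzero $\xi\in\mathcal K(B)$. Since $Lw_i=0$,
$$
0=t^{-1}\langle\mathrm D\Phi(z_t)w_i,\xi_t\rangle\longrightarrow-2\,\mathcal Q(w_i)(\xi)\quad\text{for every }i.
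$$
This forces $\xi=0$, a contradiction. ∎

## 5. Conclusion and future work

We have shown that gluing to Kerr, localization in cones, and localized connected sums can all be performed at fixed constant mean curvature. Two facts make this possible. The conformal Killing operator is of finite type for $n\ge3$, so the trace condition adds only finitely many obstructions. High-frequency waves then reduce these obstructions to a sign condition on causal elements. On a Euclidean annulus, the conformal fields turn out not to strengthen that condition.

We have not treated equality in (4.1). We have also not determined when a causal element of $\mathcal K$ actually prevents a localized connected sum. A further natural problem is CMC gluing up to the conformal boundary of hyperboloidal data, which would require a weighted version of Lemma 3.4 on hyperbolic ends.

## Appendix A. Smoothness of the fixed points

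On a bounded domain, each fixed point above is the $\mathcal X^s$-limit of smooth iterates
$$
v_0=0,\qquad v_{m+1}=-S\big(f_0+\mathcal N(z+v_m)-\mathcal N(z)\big).
$$
Here, $f_0$ and $z$ are smooth and $\|z+v_m\|_s\le\delta_0$, with $\delta_0$ as small as we wish.

Choose finitely many vector fields spanning the tangent spaces over $\overline\Omega$, and let them act by covariant differentiation. Let $[v]_l$ be the maximum of $\|Zv\|_s$ over all products $Z$ of $l$ such fields. Commuting $Z$ with $S'$ lowers the order by one, and $S''$ gains a derivative. Therefore
$$
[Sf]_l\le C_0[f]_l+C_l\|f\|_{s+l-1}, \tag{A.1}
$$
where $C_0$ is independent of $l$.

By the chain rule, $Z\mathcal N(z+v)$ equals $\mathrm D\mathcal N(z+v)Z(z+v)$ plus terms whose $H^s$-norms are bounded in terms of $\|z+v\|_{s+l-1}$. If the iterates are bounded in $\mathcal X^{s+l-1}$, we thus obtain
$$
[v_{m+1}]_l\le C\delta_0[v_m]_l+C_l',
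$$
with $C$ independent of $l$. For $C\delta_0\le\frac12$, induction on $l$ bounds the iterates in every $\mathcal X^{s+l}$. Their limit is smooth.

For Theorem 4.7, use the weighted norms and the fields $|x|\partial_i$, which commute with dilations. Estimate (A.1) holds uniformly on the rescaled sets $\Omega_j$. Derivatives of the cutoffs give lower-order terms, and all norms of the terms containing $\Pi_j$ are controlled by $\mu(f)$. Hence (A.1) holds for $S_\Gamma$ with an additional term $C_l\mu(f)$. This term stays bounded during the iteration, so the same induction gives (1.3).

## Appendix B. Maximal slices of boosted ends

We recall why the outer ends in Corollary 4.5 exist; compare [2]. Let $\frac{n-2}2<q<\frac{n-1}2$. In particular, $q<n-2$ and $q$ is not an integer.

Given $E>|P|$, boost a Schwarzschild metric, or a Kerr metric if $n=3$, so that the slice $t=0$ has energy-momentum $(E,P)$. For large $|x|$ and $|t|<c|x|$, the spacetime metric differs from the Minkowski metric by $O(|x|^{2-n})$, with the corresponding decay of all derivatives.

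We look for a maximal graph $t=u(x)$ over $\{|x|>R_1\}$, with $u$ in the unit ball of the weighted space $C^{2,\alpha}$ of growth $|x|^{1-q}$. The maximal surface equation has the form
$$
\Delta u=O(|x|^{1-n})+O\big(|x|^{2-n}+|\mathrm Du|^2\big)\,\mathrm D^2u .
$$
For this nonintegral weight, the exterior Laplacian has a bounded right inverse, whose norm is independent of $R_1$ by scaling. In the weighted space $C^{0,\alpha}$ of decay $|x|^{-1-q}$, both the size and the Lipschitz constant of the right-hand side tend to zero as $R_1\to\infty$. A contraction argument gives $u$, and Schauder estimates give (1.3) for the induced data. All constants are uniform for $(E,P)$ in a compact subset of $\{E>|P|\}$.

Passing from $t=0$ to the graph changes the metric by $O(|x|^{-2q})$, with corresponding bounds on derivatives. This does not affect $E$. The tensor $k-(\operatorname{tr}_gk)g$ changes by
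$$
\pm\big(\mathrm D^2u-(\Delta u)\delta\big)+O(|x|^{-2q-1}).
$$
Each row of the leading term is the divergence of a skew-symmetric tensor, so its flux through spheres vanishes. Hence $P$ is unchanged as well.
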